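\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\barm}{\overline{M}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Projective compactness and a Killing tensor]{Projective
  compactness of order two\\ and a Killing tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $g$ be a pseudo--Riemannian metric on the interior of a manifold
with boundary, and let $\rho$ be a local defining function for the
boundary. \v Cap and Gover proved that if $g$ is projectively compact
of order two, then its scalar curvature has a locally constant,
non--zero boundary value, and $g=C\,d\rho^2/\rho^2+h/\rho$. Here $C$
is a constant determined by that value, and $h$ is smooth up to the
boundary and non--degenerate in tangential directions. Their proof
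uses projective tractor calculus and the prolongation of the metricity
equation.

We give a short elementary proof. The tensor $\rho^2g$ is a Killing
tensor for a connection which is smooth up to the boundary, so it
extends along geodesics. The asymptotic form can then be read off from
its first covariant derivative. The same computation gives the
conformal structure of the boundary and the singular part of the
curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
Let $\barm$ be a smooth manifold of dimension $n+1\geq 2$, with
interior $M$ and boundary $\partial M$. A complete metric on $M$
cannot extend to $\barm$, but part of the geometry it defines may do
so. Conformal compactification retains angles, and projective
compactification retains unparametrized geodesics. For hyperbolic
space these lead to the Poincar\'e ball and to the Klein ball,
respectively.

A general notion of projective compactness was introduced by \v Cap
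and Gover in \cite{Proj-comp}. A pseudo--Riemannian metric $g$ on $M$,
with Levi--Civita connection $\nabla$, is \textit{projectively compact
  of order two} if, for local defining functions $\rho$ of $\partial
M$, the connection
\begin{equation}\label{hat}
\hat\nabla_\xi\eta=\nabla_\xi\eta+\Ups(\xi)\eta+\Ups(\eta)\xi,
\qquad \Ups=\frac{d\rho}{2\rho},
\end{equation}
extends smoothly to the boundary. Examples are the metrics
\begin{equation}\label{form}
g=C\frac{d\rho^2}{\rho^2}+\frac{h}{\rho},
\end{equation}
where $C$ is a non--zero constant and $h$ is smooth up to the boundary
and non--degenerate on $T\partial M$, see \cite[Chapter 4]{FG} and
\cite[Theorem 2.6]{Proj-comp}. In \cite[Theorem 7]{CG}, \v Cap and
Gover showed that there are no other examples, and that the scalar
curvature $S$ has boundary value $-n(n+1)/(4C)$. The purpose of this
article is to give a simpler proof of that theorem, in all dimensions
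and signatures.

The difficulty is that the hypothesis concerns only a connection, and
includes no boundary regularity for any rescaling of $g$. In
\cite{CG}, regularity comes from the prolongation of the metricity
equation by Eastwood and Matveev \cite{EM}. The inverse metric is
lifted to a bilinear form on the projective cotractor bundle, which
extends by parallel transport and has determinant proportional to $S$,
see also \cite{Scalar}. This form is shown to be invertible on a dense
open part of the boundary, and its inverse gives an asymptotic form
there. A further argument with transversal geodesics shows that the
boundary value of $S$ is locally constant, which removes the
exceptional set.

We know of no other proof in the literature. Flood and Gover
\cite{Flood-Gover} study the same tractor under assumptions on its
rank, and the recent work \cite{KV} on asymptotically de Sitter
spacetimes quotes the theorem from \cite{CG}. In \cite{b-calc},
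\v Cap and Gover obtain asymptotic forms using the b--tangent bundle
in place of tractors, but that work treats order one and assumes
conditions on the Ricci curvature.

Our proof, given in Section \ref{2}, rests on the formula for
$\hat\nabla(\rho^2g)$, which we use twice. Its symmetric part says
that $\rho^2g$ is a Killing tensor for $\hat\nabla$. Following
geodesics into the interior then shows that $\rho^2g$ is smooth up to
the boundary. Hence $\hat\nabla(\rho^2g)$ is smooth as well, and the
same formula now shows that $h$ is smooth and $C$ is constant. A
determinant gives non--degeneracy, and a trace gives the boundary
value of $S$. The argument works directly at every boundary point. It
needs only basic facts on connections and the smooth dependence of
geodesics on their initial data.

The conservation law involved is classical. It is a form of
Painlev\'e's quadratic integral for geodesically equivalent metrics,
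see \cite{MT}. It also occurs in \cite[Proposition 6]{CG}, where it is
observed that $\rho^2g(\mu,\mu)$ is constant along a transversal
geodesic vector field $\mu$, and therefore extends. There it is used
after the tractor analysis, to prove that $S$ is locally constant on
the boundary. Recovering a polynomial integral from its values along
several geodesics is also a known device, see for example
\cite{KM}. What we add is the observation that, when used in all
inward directions, this conservation law makes the tractor analysis
unnecessary.

Section \ref{3} records what the proof gives for the boundary geometry
and the curvature, and includes a short verification of the known
converse. We do not discuss the description of conformal boundary
tractors in \cite[Section 4]{CG}, or the extension of $S$ under the
weaker hypothesis of \cite{Scalar}.

\section{Derivation of the asymptotic form}\label{2}
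Throughout this section $g$ is projectively compact of order two.
After fixing notation, we extend $\rho^2g$ to the boundary and
determine its leading terms. We then check non--degeneracy and compute
the scalar curvature.

\subsection{Projective compactness}\label{2.1}
All objects are of class $C^\infty$. A local defining function is a
smooth function $\rho\geq 0$ on an open subset of $\barm$ which
vanishes exactly at the boundary points and has non--zero differential
there. A smooth function which vanishes on the boundary is $\rho$
times a smooth function. In particular, any other defining function is
locally of the form $e^f\rho$. This change adds the smooth form
$\frac12df$ to $\Ups$, so the torsion free connection \eqref{hat}
extends smoothly for every choice of $\rho$.

Fix $x\in\partial M$ and any defining function $\rho$ near $x$. Choose
coordinates $u^0=\rho,u^1,\dots,u^n$ which identify a neighborhood $U$
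of $x$ with a half--ball $\{|u|<r,\ u^0\geq 0\}$. Indices refer to
these coordinates, with $a,b,c,d\in\{0,\dots,n\}$ and
$i,j\in\{1,\dots,n\}$, and we use the summation convention. We write
$\rho_a=\partial_a\rho$, so $\rho_0=1$ and $\rho_i=0$. An object on
$U\cap M$ is called \textit{smooth on $U$} if it has a smooth
extension to $U$. Such an extension is unique, so its existence is a
local question.

\subsection{The Killing tensor}\label{2.2}
From $\nabla g=0$ and \eqref{hat} we get
$$
\hat\nabla_ag_{bc}=-2\Ups_ag_{bc}-\Ups_bg_{ac}-\Ups_cg_{ab}.
$$
Hence on $U\cap M$ the tensor $K:=\rho^2g$ satisfies
\begin{equation}\label{key}
\hat\nabla_aK_{bc}=\rho\left(\rho_ag_{bc}-\tfrac12\rho_bg_{ac}
-\tfrac12\rho_cg_{ab}\right).
\end{equation}

\begin{prop}\label{prop-K}
The tensor $K=\rho^2g$ is smooth on $U$.
\end{prop}
\begin{proof}
The right hand side of \eqref{key} vanishes when contracted with three
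copies of one vector. Thus $K(\gamma',\gamma')$ is constant along
every geodesic $\gamma$ of $\hat\nabla$ in $U\cap M$.

Take $z\in U\cap\partial M$ and a constant vector $v\in\mathbb
R^{n+1}$ which points inward, meaning that $v^0>0$. Extend the
Christoffel symbols of $\hat\nabla$ smoothly across the boundary near
$z$, and let $\gamma_y$ be the geodesic with $\gamma_y(0)=y$ and
$\gamma_y'(0)=v$. For small $\epsilon>0$ and a small neighborhood $V$
of $z$ in $U$, the map $(y,t)\mapsto\gamma_y(t)$ is defined and smooth
on $V\times[0,\epsilon]$, and $u^0$ is strictly increasing along each
$\gamma_y$. So $\gamma_y(t)\in U\cap M$ for $0<t\leq\epsilon$, and
$$
y\mapsto K_{\gamma_y(\epsilon)}
\big(\gamma_y'(\epsilon),\gamma_y'(\epsilon)\big)
$$
is a smooth function on all of $V$. For $y\in V\cap M$ it equals
$K_y(v,v)$. Hence $K(v,v)$ is smooth on $U$ for every inward $v$.

If $v$ and $w$ point inward, then so does $v+w$, and thus $K(v,w)$ is
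smooth on $U$ by polarization. Since the inward vectors span $\mathbb
R^{n+1}$, the result follows.
\end{proof}

\subsection{The leading terms}\label{2.3}
We now know that the left hand side of \eqref{key} is smooth on $U$,
and we read off what this means for the right hand side.

\begin{prop}\label{prop-h}
There are a constant $C$ and a symmetric tensor $h$, smooth on $U$,
such that
\begin{equation}\label{Kform}
K_{bc}=C\rho_b\rho_c+\rho h_{bc}.
\end{equation}
Moreover, $B_{ab}:=h_{ab}+2C\hat\nabla_a\rho_b$ vanishes on
$U\cap\partial M$.
\end{prop}
\begin{proof}
Define a smooth function on $U$ by $C(u):=K_{00}(0,u^1,\dots,u^n)$,
and define $h$ on $U\cap M$ by \eqref{Kform}. Then $\rho g_{bc}$
differs from $h_{bc}$ by a multiple of $\rho_b\rho_c$. Such a multiple
drops out of the right hand side of \eqref{key}, so
\begin{equation}\label{key-h}
\hat\nabla_aK_{bc}=\rho_ah_{bc}-\tfrac12\rho_bh_{ac}
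-\tfrac12\rho_ch_{ab}.
\end{equation}
From \eqref{key-h} and \eqref{Kform} we obtain
$$
h_{ij}=\hat\nabla_0K_{ij},\qquad h_{0j}=2\hat\nabla_0K_{0j},\qquad
h_{00}=(K_{00}-C)/\rho .
$$
By Proposition \ref{prop-K} and the choice of $C$, all of these are
smooth on $U$.

Now insert \eqref{Kform} into the left hand side of \eqref{key-h}. The
terms $\rho_ah_{bc}$ cancel, and $\rho\hat\nabla_ah_{bc}$ vanishes on
the boundary. What remains is
$$
2(\partial_aC)\rho_b\rho_c+\rho_bB_{ac}+\rho_cB_{ab}=0
\qquad\text{on }U\cap\partial M.
$$
Taking $(b,c)=(0,j)$ and $(b,c)=(0,0)$ gives, on the boundary,
$$
B_{aj}=0\qquad\text{and}\qquad B_{a0}=-\partial_aC.
$$
Since $\hat\nabla$ is torsion free, $B$ is symmetric, and so
$\partial_iC=-B_{0i}=0$ there. As $C$ does not depend on $u^0$, it is
constant. Then also $B_{a0}=0$ on the boundary.
\end{proof}

\subsection{Non--degeneracy}\label{2.4}
The next step is a coordinate version of the volume asymptotics in
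\cite[Proposition 2.3]{Proj-comp}. A similar count of powers of $\rho$
in a determinant occurs in the proof of \cite[Proposition 2]{CG}.

\begin{prop}\label{prop-det}
The constant $C$ is non--zero, and the matrix $(h_{ij})$ is invertible
at each point of $U\cap\partial M$. The inverse metric $g^{ab}$ is
smooth on $U$ and vanishes on $U\cap\partial M$.
\end{prop}
\begin{proof}
Let $G=(g_{ab})$. By \eqref{Kform}, the matrix
\begin{equation}\label{N}
N:=\diag(\rho^2,\rho,\dots,\rho)\,G=
\begin{pmatrix} C+\rho h_{00} & \rho h_{0j}\\ h_{i0} & h_{ij}
\end{pmatrix}
\end{equation}
is smooth on $U$. Its determinant equals $\rho^{n+2}\det G$ in the
interior and $C\det(h_{ij})$ on the boundary. The Christoffel symbols
of $\nabla$ satisfy $2\Gamma^b_{ab}=\partial_a\log|\det G|$, and
\eqref{hat} gives $\hat\Gamma^b_{ab}=\Gamma^b_{ab}+(n+2)\Ups_a$.
Therefore
$$
\partial_a\log|\det N|=2\hat\Gamma^b_{ab}\qquad\text{on }U\cap M.
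$$
The right hand side is smooth on $U$, so $\log|\det N|$ stays bounded
as we approach the boundary along any $u^0$--line. Hence
$C\det(h_{ij})\neq 0$ at every point of $U\cap\partial M$. Thus $N$ is
invertible on all of $U$, and the last claim follows from
$G^{-1}=N^{-1}\diag(\rho^2,\rho,\dots,\rho)$.
\end{proof}

\subsection{The scalar curvature and the asymptotic form}\label{2.5}
We have established \eqref{form}, and it remains to identify $C$. Our
conventions are
$(\nabla_a\nabla_b-\nabla_b\nabla_a)\xi^c=R_{ab}{}^c{}_d\xi^d$,
$R_{bd}=R_{ab}{}^a{}_d$ and $S=g^{ab}R_{ab}$. Write \eqref{hat} as
$\nabla_\xi=\hat\nabla_\xi-A_\xi$. Then the two curvatures are related
by
$$
R(\xi,\eta)=\hat R(\xi,\eta)-(\hat\nabla_\xi A)_\eta
+(\hat\nabla_\eta A)_\xi+[A_\xi,A_\eta].
$$
Since $\Ups$ is closed, expanding this gives the standard formula
\begin{equation}\label{curv}
R_{ab}{}^c{}_d=\hat R_{ab}{}^c{}_d+\delta^c_aQ_{bd}-\delta^c_bQ_{ad},
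\qquad Q_{ab}:=\hat\nabla_a\Ups_b+\Ups_a\Ups_b.
\end{equation}

\begin{thm}[\v Cap--Gover]\label{main}
Let $\barm$ have dimension $n+1\geq 2$, and suppose that the
pseudo--Riemannian metric $g$ on $M$ is projectively compact of order
two.

(1) The scalar curvature $S$ of $g$ extends smoothly to $\barm$, and
$S|_{\partial M}$ is locally constant and has no zeros.

(2) Let $x\in\partial M$, let $\rho$ be any defining function near
$x$, and put $C=-\frac{n(n+1)}{4S(x)}$. Then near $x$ the tensor
$$
h_{ab}=\rho g_{ab}-\tfrac{C}{\rho}\rho_a\rho_b
$$
extends smoothly to the boundary, and the extension is non--degenerate
on $T\partial M$. The same holds near every boundary point in the
domain of $\rho$ at which $S$ has the value $S(x)$.
\end{thm}
\begin{proof}
Given $x$ and $\rho$, choose $U$ as in Section \ref{2.1}, and let $C$,
$h$ and $B$ be as in Proposition \ref{prop-h}. Using
$\Ups_a=\rho_a/(2\rho)$ and \eqref{Kform}, we find
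\begin{equation}\label{Q}
Q_{ab}=\frac{\hat\nabla_a\rho_b}{2\rho}-\frac{\rho_a\rho_b}{4\rho^2}
=\frac1{4C}\left(\frac{B_{ab}}{\rho}-g_{ab}\right).
\end{equation}
Since $B$ vanishes on the boundary, $B/\rho$ is smooth on $U$.
Contracting \eqref{curv} gives $R_{ab}=\hat R_{ab}+nQ_{ab}$, so
\begin{equation}\label{E}
E_{ab}:=R_{ab}+\frac{n}{4C}g_{ab}
=\hat R_{ab}+\frac{n}{4C}\frac{B_{ab}}{\rho}
\end{equation}
is smooth on $U$. Taking the trace, we get
$$
S=-\frac{n(n+1)}{4C}+g^{ab}E_{ab}.
$$
By Proposition \ref{prop-det}, the last term is smooth on $U$ and
vanishes on the boundary. Since $x$ was arbitrary, this proves (1). It
also shows that $C$ is the constant named in (2). The claims on $h$
near $x$ are therefore contained in Propositions \ref{prop-h} and
\ref{prop-det}. For the last claim, apply this at the other boundary
point in place of $x$.
\end{proof}

\section{Boundary geometry, curvature, and the converse}\label{3}
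The proof of Theorem \ref{main} is complete. We close by noting some
further facts which follow from the same formulae.

\subsection{The boundary structure and the curvature}\label{3.1}
The restriction of $\hat\nabla d\rho$ to $T\partial M$, taken up to
scale, is the \textit{projective second fundamental form} of the
boundary. The following recovers Proposition 10(ii), for constant $C$,
and Theorem 11(ii) of \cite{CG}.

\begin{prop}\label{prop-curv}
In the setting of Theorem \ref{main}, the following hold near $x$.

(i) On the boundary, $h=-2C\hat\nabla d\rho$. In particular, the
projective second fundamental form is non--degenerate and defines a
conformal structure on $\partial M$.

(ii) The tensors
$R_{ab}{}^c{}_d+\frac1{4C}(\delta^c_ag_{bd}-\delta^c_bg_{ad})$ and
$R_{ab}-\frac{S(x)}{n+1}g_{ab}$ extend smoothly to the boundary.
\end{prop}
\begin{proof}
Part (i) is the vanishing of $B$ on the boundary, combined with
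Proposition \ref{prop-det}. For the first tensor in (ii), insert
\eqref{Q} into \eqref{curv}. The second is the tensor $E_{ab}$ of
\eqref{E}.
\end{proof}

\subsection{Sufficiency of the asymptotic form}\label{3.2}
For completeness, we give a coordinate version of the computation in
\cite[Theorem 2.6]{Proj-comp}, for order two and constant $C$. With
Theorem \ref{main}, it shows that \eqref{form} characterizes
projective compactness of order two.

\begin{prop}\label{prop-conv}
Suppose that near each boundary point $g$ has the form \eqref{form},
where $C$ is a non--zero constant and $h$ is smooth up to the boundary
and non--degenerate on $T\partial M$. Then $g$ is projectively compact
of order two.
\end{prop}
\begin{proof}
In coordinates as in Section \ref{2.1}, we have
\begin{align*}
g_{cd}\hat\Gamma^d_{ab}
&=\tfrac12(\partial_ag_{bc}+\partial_bg_{ac}-\partial_cg_{ab})
+\Ups_ag_{bc}+\Ups_bg_{ac}\\
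&=\tfrac1{2\rho}(\partial_ah_{bc}+\partial_bh_{ac}-\partial_ch_{ab})
+\tfrac1{2\rho^2}\rho_ch_{ab}.
\end{align*}
Multiply by $\rho^2$ if $c=0$ and by $\rho$ otherwise. This shows that
$N_{cd}\hat\Gamma^d_{ab}$ is smooth on $U$, for $N$ as in
\eqref{N}. By hypothesis $N$ is smooth and invertible on $U$, so the
$\hat\Gamma^d_{ab}$ are smooth on $U$.
\end{proof}

\subsection{The asymptotic Einstein condition}\label{3.3}
In Proposition \ref{prop-curv}(ii) we used the constant $S(x)$.
Theorem 11(i) of \cite{CG}, in the arXiv version, is stated with the
function $S$ instead, and the distinction matters. Let $k$ be the unit
round metric on the sphere of dimension $n\geq 2$, and put
$$
g=\frac{d\rho^2}{4\rho^2}+\frac{k}{\rho}=dt^2+e^{2t}k,
\qquad \rho=e^{-2t}.
$$
This metric is projectively compact of order two by Proposition
\ref{prop-conv}. The curvature formulae for warped products give
$R_{ab}=-ng_{ab}+(n-1)k_{ab}$, and so $S=-n(n+1)+n(n-1)\rho$. Thus
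$$
R_{00}-\frac{S}{n+1}g_{00}=-\frac{n(n-1)}{4(n+1)\rho},
$$
which is unbounded. Hence the trace--free Ricci tensor need not extend
as a covariant tensor. With one index raised it is the trace--free
part of $g^{ac}E_{cb}$, so in that form it always extends and vanishes
on the boundary. This point has no bearing on Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Proj-comp} A.~\v Cap and A.~R.~Gover, \textit{Projective
  compactifications and Einstein metrics}, J. Reine Angew. Math.
  \textbf{717} (2016), 47--75; arXiv:1304.1869.

\bibitem{CG} A.~\v Cap and A.~R.~Gover, \textit{Projective compactness
  and conformal boundaries}, Math. Ann. \textbf{366} (2016),
  1587--1620; arXiv:1406.4225. Numbering refers to the arXiv version.

\bibitem{Scalar} A.~\v Cap and A.~R.~Gover, \textit{Scalar curvature
  and projective compactness}, J. Geom. Phys. \textbf{98} (2015),
  475--481; arXiv:1409.1698.

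\bibitem{b-calc} A.~\v Cap and A.~R.~Gover, \textit{Projective
  infinities and $b$--calculus}, preprint (2026), arXiv:2606.17597.

\bibitem{EM} M.~Eastwood and V.~S.~Matveev, \textit{Metric connections
  in projective differential geometry}, in: Symmetries and
  overdetermined systems of partial differential equations, IMA
  Vol. Math. Appl. \textbf{144}, Springer, 2008, 339--350.

\bibitem{FG} C.~Fefferman and C.~R.~Graham, \textit{The ambient
  metric}, Annals of Mathematics Studies \textbf{178}, Princeton
  University Press, 2012; arXiv:0710.0919.

\bibitem{Flood-Gover} K.~J.~Flood and A.~R.~Gover, \textit{Metrics in
  projective differential geometry: the geometry of solutions to the
  metrizability equation}, arXiv:1802.06329.

\bibitem{KV} J.~Kopi\'nski and T.~Valenti, \textit{Projective
  fundamental forms at de Sitter infinity}, preprint (2026),
  arXiv:2611.37134.

\bibitem{KM} B.~Kruglikov and V.~S.~Matveev, \textit{The geodesic flow
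  of a generic metric does not admit nontrivial integrals polynomial
  in momenta}, Nonlinearity \textbf{29} (2016), 1755--1768.

\bibitem{MT} V.~S.~Matveev and P.~I.~Topalov, \textit{Geodesical
  equivalence and the Liouville integration of the geodesic flows},
  Regul. Chaotic Dyn. \textbf{3} (1998), no.~2, 30--45.

\end{thebibliography}

\end{document}
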